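\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\DPP}{\mathsf{DPP}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{Learning Determinantal Point Processes\\ with Short Cycles and Few Guesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of moments learns the kernel of a determinantal point process (DPP) efficiently when the graph of the kernel has a basis of short cycles and its nonzero entries are large. Without these assumptions it needs exponentially many samples. We remove both assumptions and determine the complexity of the problem up to a logarithmic factor in the exponent. (i) For every real symmetric $N\times N$ kernel of rank at most $r$, we output a kernel whose DPP is within $\varepsilon$ in total variation, in time $(N/\varepsilon)^{O(\sqrt r)}$. (ii) For $g\gtrsim\log N$, we show that $N^{O(g)}$ samples determine the signs of the kernel up to $O(N\log N/g)$ bits, and that this count is optimal. (iii) Under the randomized Exponential Time Hypothesis, no algorithm that outputs a kernel from $N^g$ samples runs in time $2^{o(N/g)}$. Thus, at inverse polynomial accuracy, learning a DPP kernel takes time $2^{\widetilde\Theta(\sqrt N)}$, and we obtain the whole tradeoff between samples and time.
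\end{abstract}

\section{Introduction}

Determinantal point processes are random sets whose elements repel one another. They were introduced to describe fermions \cite{Mac75} and have become a standard model of diversity in machine learning \cite{KT12}. A \emph{kernel} is a real symmetric $N\times N$ matrix $K$ with $0\preceq K\preceq I$. A random set $Y\subseteq[N]$ has law $\DPP(K)$ if
\[
\mathbb P[J\subseteq Y]=\det K_J\qquad\text{for all }J\subseteq[N].
\]
We study \emph{proper learning}: given independent samples from $\DPP(K)$, output a kernel $\hat K$ such that $\DPP(\hat K)$ is within $\varepsilon$ of $\DPP(K)$ in total variation.

In practice, kernels are fitted by local optimization of the likelihood \cite{GKFT14,MS15}, often under a rank constraint \cite{GPK17}. The statistical theory \cite{Bar13,BMRU17,Bar26} concerns estimators that are not known to be efficiently computable. The magnitudes of the entries of $K$ are easy to estimate, so the difficulty lies in their signs, of which there can be about $N^2/2$. Urschel, Brunel, Moitra and Rigollet \cite{UBMR17} recover the signs from the moments indexed by a minimum cycle basis of the graph of $K$. They need about $(C/\alpha)^{2\ell}$ samples, where $\alpha$ is the smallest nonzero magnitude of an entry and $\ell$, the \emph{cycle sparsity}, is the length of the longest cycle in the basis. In general $\alpha$ can be arbitrarily small and $\ell$ can equal $N$. Gatmiry, Aliakbarpour and Jegelka \cite{GAJ20} handle arbitrary kernels by enumerating $2^{\Omega(N^2)}$ candidates. To our knowledge, no proper learner for all kernels with running time $2^{o(N)}$ was known.

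On the negative side, Grigorescu, Juba, Wimmer and Xie \cite{GJWX22} proved Kulesza's conjecture \cite{Kul12} that maximizing the likelihood is \textsf{NP}-hard. Their data sets are adversarial, whereas ours are drawn from a DPP. Recovering a matrix from its \emph{exact} principal minors takes polynomial time in several settings \cite{RKT15,BU24,ACG26}, but samples give no access to exponentially small minors.

In this work we determine how hard proper learning is. For $N$-dimensional kernels, inverse polynomial accuracy and $\log N\lesssim g\le\sqrt N$, our results read as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & upper bound & lower bound\\ \hline
undetermined sign bits, $N^{\Theta(g)}$ samples & $O(N\log N/g)$ & $\Omega(N\log N/g)$\\
time, $N^{\Theta(g)}$ samples & $2^{O(N\log N/g)}$ & not $2^{o(N/g)}$\\
time, unlimited samples & $2^{O(\sqrt N\log N)}$ & not $2^{o(\sqrt{N\log N})}$
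\end{tabular}
\end{center}
The first row is unconditional (Theorems~\ref{thm:list} and~\ref{thm:info}). The time bounds are Theorems~\ref{thm:main} and~\ref{thm:eth}, and the lower ones assume the randomized Exponential Time Hypothesis. Sampling is thus a substitute for computation in the sense of \cite{DGR99}, at an exchange rate that we identify: $\log(\text{samples})\cdot\log(\text{time})=\widetilde\Theta(N)$.

The algorithm adapts to the rank. It runs in time $(N/\varepsilon)^{O(\sqrt r)}$ on kernels of rank $r$, and a variant runs in time $2^{O(r^{1+\gamma})}\mathrm{poly}(N/\varepsilon)$ for any fixed $\gamma>0$. For kernels whose spectrum is bounded away from $0$ and $1$, it runs in quasi-polynomial time (Theorem~\ref{thm:gap}). Our bounds also answer, for small $\alpha$, the two questions that close \cite{UBMR17}: whether $\ell$ governs the sample complexity on every graph, and which signs remain learnable when samples are too few.

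The algorithm rests on two facts. First, the sign of a short cycle of large entries can be read from the samples whatever its chords are, so small entries need not be excluded. Second, a graph has few independent long cycles, and so has the graph of a low rank kernel. We therefore measure the short cycles and guess the long ones. The use of a minimum cycle basis comes from \cite{UBMR17}, and testing a list of candidate kernels appears in \cite{GAJ20}. Diagonal shifts are used for exact minors in \cite{ACG26}, and our count of long cycles uses the greedy spanner of \cite{ADD93}. The computational lower bound hides a satisfying assignment in signs that the samples do not reveal but that the constraint $K\succeq0$ enforces. Hardness of choosing signs under a spectral constraint is known in discrepancy theory \cite{SZ22}.

All our kernels are real. The computational lower bound concerns algorithms that output a kernel, and it is proved at accuracy $N^{-O(1)}$.

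\section{Estimation of the kernel}

\subsection{Model and definitions}

Let $N\ge2$ and let $Y_1,\dots,Y_n$ be independent samples from $\DPP(K)$. Put $\Delta_S=\det K_S$ and $\hat\Delta_S=\frac1n\sum_p\one_{S\subseteq Y_p}$. We write $\|\cdot\|$ for the operator norm and $|\cdot|_\infty$ for the largest absolute value of an entry.

For any symmetric matrix $M$ and $S\subseteq[N]$, define
\begin{equation}\label{eq:pmf}
p_M(S)=\sum_{J\supseteq S}(-1)^{|J\setminus S|}\det M_J=2^{-N}\det\big(I+D_S(2M-I)\big),
\end{equation}
where $D_S$ is diagonal with entries $+1$ on $S$ and $-1$ elsewhere. This is a signed measure of total mass one, and its marginal on $T\subseteq[N]$ is $p_{M_T}$. If $M$ is a kernel, it is the law $\DPP(M)$. We write $\TV(K,K')$ for the total variation distance between $p_K$ and $p_{K'}$.

A \emph{switching} of $M$ is a matrix $DMD$ with $D$ diagonal and $D_{ii}=\pm1$. It has the same principal minors as $M$. As in \cite{UBMR17}, we set $\rho(M,M')=\min_D|DMD-M'|_\infty$.

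Squares and triangle products are functions of small minors:
\begin{equation}\label{eq:small}
\begin{aligned}
M_{ab}^2&=M_{aa}M_{bb}-\det M_{\{a,b\}},\\
2M_{ab}M_{bc}M_{ca}&=\det M_{\{a,b,c\}}-M_{aa}M_{bb}M_{cc}+M_{aa}M_{bc}^2+M_{bb}M_{ca}^2+M_{cc}M_{ab}^2.
\end{aligned}
\end{equation}
Suppose that $M$ is a kernel and that each minor in \eqref{eq:small} is replaced by a number in $[0,1]$ within $\xi$ of it. Then the value obtained for $M_{ab}^2$ is off by at most $3\xi$, and the value obtained for $M_{ab}M_{bc}M_{ca}$ by at most $8\xi$.

\begin{lemma}\label{lem:cont}
If $K,K'$ are kernels and $\|K-K'\|\le\gamma^2$ with $0<\gamma\le1/2$, then $\TV(K,K')\le3N\gamma$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:pmf} is affine in each entry of $D_S$. So flipping the membership of each element independently with probability $\gamma$ turns $\DPP(K)$ into $\DPP(K_\gamma)$, where $K_\gamma=(1-2\gamma)K+\gamma I$. Hence $\TV(K,K_\gamma)\le N\gamma$, and likewise for $K'$. As $M$ moves along the segment from $K_\gamma$ to $K'_\gamma$, the matrix $A=2M-I$ moves by at most $2\gamma^2$, and $\|(I+D_SA)^{-1}\|\le1/(2\gamma)$. Therefore $\log p_M(S)$ changes by at most $N\gamma$ for every $S$, which gives $\TV(K_\gamma,K'_\gamma)\le N\gamma$.
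\end{proof}

\subsection{DPPs and graphs}

The graph $G_M$ of a symmetric matrix joins $i\ne j$ when $M_{ij}\neq0$. All cycles are simple. The \emph{sign} of a cycle is the product of the signs of its entries. It extends to a character of the cycle space $\cC(G)\subseteq GF(2)^{E}$. Two sign patterns on a graph give the same sign to every cycle if and only if they differ by a switching, as one sees by switching until they agree on a spanning forest.

\begin{definition}
Let $\cC_g(G)$ be the span of the cycles of length at most $g$. The \emph{cycle deficiency} of $G$ at length $g$ is $\nu_g(G)=\dim\cC(G)-\dim\cC_g(G)$.
\end{definition}

The cycle sparsity $\ell$ of \cite{UBMR17} is the least $g\ge2$ with $\nu_g(G)=0$. A cycle basis of minimum total length can be computed in polynomial time \cite{Hor87}. Its members of length at most $g$ span $\cC_g(G)$, since otherwise a short cycle could be exchanged for a longer member. So exactly $\nu_g(G)$ of its members are longer than $g$.

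The cycle sparsity can be as large as $N$, but the deficiency is always small.

\begin{proposition}\label{prop:def}
Suppose that $G$ has no independent set of more than $r$ vertices. For all integers $k,s\ge1$ and $g\ge10ks$,
\[
\nu_g(G)\le2(2r/s)^{1+1/k}.
\]
In particular, with $\lambda=\lceil\log_2 2r\rceil$, we have $\nu_g(G)\le160\,r\lambda/g$ for all $g\ge10\lambda$.
\end{proposition}

\begin{proof}
Choose a maximal set of \emph{centers} at pairwise distance greater than $2s$. A breadth-first search from all centers at once partitions the vertices into cells, each spanned by a tree of depth at most $2s$.

Let $m$ be the number of centers that share their connected component with another center. Each of them starts a shortest path with $s-1$ edges. Taking every other vertex of these paths gives at least $ms/2$ vertices. They form an independent set, because shortest paths have no chords and the paths of different centers are at distance at least $3$. Hence $m\le2r/s$.

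Now scan the edges that join different cells. Keep an edge unless its two cells are already linked by a path of at most $2k-1$ kept edges, cells being regarded as vertices. The kept edges form a graph on $m$ cells with girth greater than $2k$. Such a graph has at most $m(m^{1/k}+1)\le2m^{1+1/k}$ edges. Indeed, otherwise it would have a subgraph of minimum degree greater than $m^{1/k}+1$, in which a ball of radius $k$ has more than $m$ vertices.

Let $H$ consist of the trees and the kept edges, so that $\dim\cC(H)\le2m^{1+1/k}$. The endpoints of any edge $e\notin H$ are joined in $H$ by a path that crosses at most $2k$ cells. Thus $e$ closes with $H$ a cycle $C_e$ of length at most $2k(4s+1)\le g$. For every $z\in\cC(G)$, the sum $z+\sum_{e\in z\setminus H}C_e$ lies in $\cC(H)$. Therefore $\cC(G)=\cC_g(G)+\cC(H)$, which proves the first bound. For the second, take $k=\lambda$ and $s=\lfloor g/(10\lambda)\rfloor$.
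\end{proof}

The next lemma limits what long cycles can do when the spectrum stays away from $0$ and $1$.

\begin{lemma}\label{lem:trace}
Let $A,A'$ be symmetric matrices with the same diagonal, the same absolute values of entries, and the same sign on every cycle of length at most $g$. Then $\tr(D_SA)^k=\tr(D_SA')^k$ for all $S$ and all $k\le g$. If moreover $\|A\|,\|A'\|\le a<1$, then
\[
\big|\log\det(I+D_SA)-\log\det(I+D_SA')\big|\le\frac{2Na^{g+1}}{1-a}.
\]
\end{lemma}

\begin{proof}
The trace is a sum over closed walks of length $k$. The edges that such a walk uses an odd number of times split into cycles of length at most $g$, so the walk has the same weight in $A$ and in $A'$. For the second claim, expand $\log\det(I+X)=\sum_{k\ge1}(-1)^{k+1}\tr(X^k)/k$ and bound the terms with $k>g$.
\end{proof}

\subsection{Definition of the estimator}

The estimator has three parameters: an integer $g\ge3$ and thresholds $\tau\in(0,1]$ and $d\ge0$. Let $\hat B_{ij}=\hat\Delta_{\{i\}}\hat\Delta_{\{j\}}-\hat\Delta_{\{i,j\}}$. Let $\hat G$ be the graph on $V=\{i:\hat\Delta_{\{i\}}\ge d\}$ that joins $i$ and $j$ when $\hat B_{ij}\ge2\tau^2$.

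An induced cycle of $\hat G$ may have many chords in $G_K$. They are only slightly smaller than its edges and can dominate its principal minor. We therefore do not use that minor directly. Instead we contract the cycle one vertex at a time by reweighting the samples.

Put $t=2/\tau$. For $J\subseteq[N]$ and $a,b\notin J$, define
\[
K^J_{ab}=K_{ab}-K_{a,J}(K_J+tI)^{-1}K_{J,b}.
\]
This is the Schur complement obtained after adding $t$ to the diagonal entries indexed by $J$. So $K^J$ is a kernel on $[N]\setminus J$, and for distinct $a,b,v\notin J$,
\begin{equation}\label{eq:schur}
|K^J_{ab}-K_{ab}|\le\frac1t=\frac\tau2,\qquad
K^{J\cup\{v\}}_{ab}=K^J_{ab}-\frac{K^J_{av}K^J_{vb}}{t+K^J_{vv}}.
\end{equation}
Expanding the determinants in powers of $t$ gives, for $T$ disjoint from $J$,
\begin{equation}\label{eq:tilt}
\det K^J_T=\frac{\mathbb E[w_J(Y)\one_{T\subseteq Y}]}{\mathbb E[w_J(Y)]},\qquad
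w_J(Y)=\prod_{l\in J}\Big(1+\frac{\one_{l\in Y}}{t}\Big).
\end{equation}
We estimate these minors by replacing both expectations with empirical averages.

\medskip\noindent\textbf{The sign of a cycle $v_0,v_1,\dots,v_m$.} Start with $J=\emptyset$. For $j=1,\dots,m-1$, use \eqref{eq:small} and \eqref{eq:tilt} to estimate
\[
z'=K^J_{v_0v_j}K^J_{v_jv_{j+1}}K^J_{v_{j+1}v_0}
\qquad\text{and}\qquad
z''=z'-\frac{(K^J_{v_0v_j})^2(K^J_{v_jv_{j+1}})^2}{t+K^J_{v_jv_j}}.
\]
Select the one whose estimate is larger in absolute value, and record the sign of that estimate. If $z''$ was selected, add $v_j$ to $J$. At the end, return the product of the recorded signs.

\medskip\noindent\textbf{The list.} Compute a minimum cycle basis of $\hat G$, and apply this procedure to its members of length at most $g$. For each assignment of signs to the other $\nu_g(\hat G)$ members, solve a linear system over $GF(2)$ to obtain signs on the edges. Form the matrix with diagonal $\hat\Delta_{\{i\}}$, with entries $\pm\hat B_{ij}^{1/2}$ on the edges of $\hat G$, and with zeros elsewhere. Round the magnitudes to rationals with $O(\log(2/\tau))$ bits, changing each by at most $\tau$. These $2^{\nu_g(\hat G)}$ matrices form the list $\cL$.

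\subsection{Geometry}

Let $\xi=(\tau/10)^{4g}$, and let $\mathcal E$ be the event that $|\hat\Delta_S-\Delta_S|\le\xi$ for all $|S|\le g$.

\begin{lemma}\label{lem:sign}
On $\mathcal E$, the procedure returns the correct sign for every cycle of length at most $g$ whose entries all have magnitude at least $\tau$.
\end{lemma}

\begin{proof}
Since $w_J(Y)=\sum_{J'\subseteq J}t^{-|J'|}\one_{J'\subseteq Y}$ and $t\ge2$, each expectation in \eqref{eq:tilt} that the procedure uses is estimated within $(3/2)^g\xi$. The denominators are at least $1$ and the ratios lie in $[0,1]$, so each minor is estimated within $\theta=2(3/2)^g\xi$. By the remark after \eqref{eq:small}, $z'$ is estimated within $8\theta$ and $z''$ within $12\theta$. Note that
\[
12\theta\le\beta:=(\tau^2/24)^{2g}.
\]

Let $J_j$ be the set $J$ at the start of step $j$, and let $J_m$ be its final value. Put $x_j=K^{J_j}_{v_0v_j}$ and $e_j=K^{J_j}_{v_jv_{j+1}}$. By \eqref{eq:schur}, $|e_j|\ge\tau/2$ and $e_j$ has the sign of $K_{v_jv_{j+1}}$. Also by \eqref{eq:schur}, the quantity selected at step $j$ equals $x_je_jx_{j+1}$, whichever of the two it is.

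We show by induction that $|x_j|\ge(\tau^2/24)^j$ and that every recorded sign is correct. We have $|x_1|\ge\tau$. At step $j\le g-2$, using $t+1\le3/\tau$,
\[
\Lambda:=|z'-z''|\ge\frac{\tau x_j^2e_j^2}{3}\ge\frac{\tau^3x_j^2}{12}\ge8\beta.
\]
One of $z',z''$ has magnitude at least $\Lambda/2$. So the selected one has magnitude at least $\Lambda/2-2\beta\ge\Lambda/4>\beta$, and its sign is recorded correctly. Moreover
\[
|x_{j+1}|\ge\frac{\Lambda}{4|x_je_j|}\ge\frac{\tau|x_je_j|}{12}\ge\frac{\tau^2}{24}|x_j|.
\]

The output is therefore the sign of $\prod_{j<m}x_je_jx_{j+1}$, which is the sign of $x_1e_1\cdots e_{m-1}x_m$. Finally, $x_1=K_{v_0v_1}$, and $x_m$ has the sign of $K_{v_0v_m}$ by \eqref{eq:schur}.
\end{proof}

\begin{theorem}\label{thm:list}
Let $K$ be a kernel and let $n\ge(10/\tau)^{8g}(g\log N+3)$. With probability at least $0.99$, every matrix in $\cL$ has the same sign as $K$ on every cycle of $\hat G$ of length at most $g$, and the following statements hold.
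\begin{enumerate}
\item[(a)] Suppose that $K$ has rank at most $r$, and take $\tau=\eta^2/(16r)$ and $d=\eta^2/2$ for some $\eta\in(0,1)$. Then some $M\in\cL$ satisfies $\rho(M,K)\le\eta$, and $\log_2|\cL|=\nu_g(\hat G)$ obeys the bounds of Proposition~\ref{prop:def}.
\item[(b)] Suppose that the nonzero off-diagonal entries of $K$ have magnitude at least $\alpha$, and take $\tau=\alpha/2$ and $d=0$. Then $\hat G=G_K$, and some $M\in\cL$ satisfies $\rho(M,K)<\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $N^g$ nonempty sets of size at most $g$. By Hoeffding's inequality, $\mathcal E$ fails with probability at most $2N^ge^{-2n\xi^2}\le0.01$. Assume $\mathcal E$. Then $|\hat B_{ij}-K_{ij}^2|\le3\xi<\tau^2$. So $|K_{ij}|\ge\tau$ on the edges of $\hat G$, and $|K_{ij}|\le2\tau$ for nonadjacent $i,j\in V$.

By Lemma~\ref{lem:sign}, the short basis cycles receive their true signs. Hence so do all cycles of length at most $g$. The matrix $M\in\cL$ that also gives the long basis cycles their true signs agrees in sign with a switching of $K$ on every edge of $\hat G$. On these edges and on the diagonal, its error is at most $\sqrt{3\xi}+\tau<2\tau$.

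In case (a), the remaining entries of $K$ have magnitude at most $\eta$. For $i,j\in V$ this holds because $2\tau\le\eta$. For $i\notin V$ it holds because $K_{ij}^2\le K_{ii}\le d+\xi\le\eta^2$. Thus $\rho(M,K)\le\eta$. Next, suppose that $\hat G$ has an independent set $S$ of size $r+1$. The diagonal entries of $K_S$ are at least $\eta^2/4$, while the absolute values of the off-diagonal entries in each row sum to at most $2\tau r=\eta^2/8$. So $K_S$ is nonsingular, contradicting the rank bound. Hence Proposition~\ref{prop:def} applies to $\hat G$.

In case (b), $\hat B_{ij}>3\tau^2$ on the edges of $G_K$ and $\hat B_{ij}<\tau^2$ elsewhere. So $\hat G=G_K$ and $\rho(M,K)<2\tau=\alpha$.
\end{proof}

\section{Information theoretic lower bound}

We now show that the long cycles cannot be learned, on any graph. Let $G$ be a graph on $[N]$ with maximum degree $\Delta\ge2$, and let $0<\alpha\le1/(4\Delta)$. For $x\in GF(2)^E$, let $K_x$ have diagonal entries $1/2$, entries $(-1)^{x_e}\alpha$ on the edges $e$ of $G$, and zeros elsewhere. Since $\|2K_x-I\|\le2\alpha\Delta\le1/2$, each $K_x$ is a kernel.

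\begin{theorem}\label{thm:info}
Let $g\ge2$ and $n\le(40N)^{-2}(2\alpha\Delta)^{-2g-2}$.
\begin{enumerate}
\item[(a)] If $x$ is orthogonal to $\cC_g(G)$, then the laws of $n$ samples from $\DPP(K_x)$ and from $\DPP(K_0)$ are within $1/10$ in total variation.
\item[(b)] Suppose that an estimator outputs a list of at most $L$ matrices which, for every $x$, contains with probability at least $0.9$ a matrix $M$ with $\rho(M,K_x)<\alpha$. Then $L\ge0.8\cdot2^{\nu_g(G)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:trace} gives $|\log(p_{K_x}/p_{K_0})|\le\beta:=4N(2\alpha\Delta)^{g+1}$, and $\beta\sqrt n\le1/10$ by assumption. The Kullback--Leibler divergence for one sample is at most $\beta(e^\beta-1)\le2\beta^2$. By Pinsker's inequality, the total variation distance for $n$ samples is at most $\beta\sqrt n$.

(b) The vectors $x$ orthogonal to $\cC_g(G)$ fall into $2^{\nu_g(G)}$ switching classes. Kernels from different classes are at distance $2\alpha$ for $\rho$, so each matrix of the list is within distance less than $\alpha$ of at most one class. By (a), when the samples come from $K_0$, each class is covered with probability at least $0.8$. Summing over the classes gives the claim.
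\end{proof}

This has three consequences.

\emph{Sample complexity, graph by graph.} If $G$ has cycle sparsity $\ell\ge3$, then $\nu_{\ell-1}(G)\ge1$. So recovering the signs requires more than $(40N)^{-2}(2\alpha\Delta)^{-2\ell}$ samples. The exponent $2\ell$ of $1/\alpha$ in the upper bound of \cite{UBMR17} is therefore exact on every graph. It was previously known to be exact for cycles.

\emph{Which signs can be learned.} By Theorem~\ref{thm:list}(b), the signs of all cycles in $\cC_g(G)$ are learned from $(20/\alpha)^{8g}(g\log N+3)$ samples. A cycle outside $\cC_g(G)$ has its sign reversed by some $x$ orthogonal to $\cC_g(G)$, so its sign cannot be learned from the sample size in Theorem~\ref{thm:info}. For $\alpha\le N^{-2}$ and large $N$, both sample sizes are $\alpha^{-\Theta(g)}$. In this range, the learnable signs are those of the span of the cycles of length $\Theta(\log n/\log(1/\alpha))$.

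\emph{The worst case.} Let $\log N\le g\le\sqrt N$. For every large even $m$ there is a cubic graph on $m$ vertices with girth at least $c\log m$, where $c>0$ is an absolute constant \cite{ES63}. Replace each of its edges by a path of length $\lceil(g+1)/(c\log m)\rceil$. If $m$ is a small enough multiple of $N\log N/g$, the result has at most $N$ vertices. It has no cycle of length at most $g$, so $\nu_g\ge m/2$. With $\alpha=N^{-2}$ and $N$ large, $N^g$ samples thus leave $\Omega(N\log N/g)$ bits undetermined. This matches Theorem~\ref{thm:list}(a) with $r=N$.

\section{Algorithm}

It remains to select one kernel from the list. Its members need not be kernels, and two members that are kernels may define distant DPPs. We deal with both issues using fresh samples.

\medskip\noindent\textbf{Algorithm 1.} The inputs are $g\ge3$, a bound $r\le N$ on the rank, and $\varepsilon\in(0,1)$. Set
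\[
n_2=\lceil8(N^2+5)/\varepsilon^2\rceil,\qquad\gamma=\frac1{300Nn_2},\qquad\eta=\frac{\gamma^2}{2N}.
\]
\begin{enumerate}
\item Compute $\cL$ as in Theorem~\ref{thm:list}(a). Abort if its size violates Proposition~\ref{prop:def}.
\item Replace each $M\in\cL$ by $(M+N\eta I)/(1+2N\eta)$, and discard it if it is not a kernel.
\item Draw $n_2$ new samples, and output the remaining kernel with the largest likelihood.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $K$ be any kernel of rank at most $r$. With probability at least $0.9$, Algorithm~1 outputs a kernel $\hat K$ with $\TV(\hat K,K)\le\varepsilon$. It uses $(N/\varepsilon)^{O(g)}$ samples, and it runs in time
\begin{enumerate}
\item[(i)] $(N/\varepsilon)^{O(g)}\,2^{O(r\log(2r)/g)}$ for any $g\ge10\lceil\log_22r\rceil$;
\item[(ii)] $(N/\varepsilon)^{O(\sqrt r)}$ for $g=10\lceil\log_22r\rceil+\lceil\sqrt r\rceil$;
\item[(iii)] $(N/\varepsilon)^{O(k)}\,2^{O(r^{1+1/k})}$ for $g=10k$ and any integer $k\ge1$.
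\end{enumerate}
In particular, every kernel is properly learnable in time $(N/\varepsilon)^{O(\sqrt N)}$.
\end{theorem}

\begin{proof}
Assume the conclusion of Theorem~\ref{thm:list}(a). After a switching of $K$, which does not change its law, some $M\in\cL$ satisfies $\|M-K\|\le N\eta$. Step~2 turns $M$ into a matrix $K^*$ with $0\preceq K^*\preceq I$, so $K^*$ is kept. Moreover
\[
\|K^*-K\|=\frac{\|M-K+N\eta(I-2K)\|}{1+2N\eta}\le2N\eta=\gamma^2.
\]
By Lemma~\ref{lem:cont}, $\TV(K^*,K)\le1/(100n_2)$. At a cost of $0.01$ in probability, we may therefore assume that the new samples come from $K^*$.

Let $K'$ be a candidate with $\TV(K',K^*)\ge\varepsilon/2$. Apply Markov's inequality to the square root of the likelihood ratio. The probability that $K'$ has likelihood at least that of $K^*$ is at most
\[
\Big(\sum_S\sqrt{p_{K'}(S)p_{K^*}(S)}\Big)^{n_2}\le(1-\varepsilon^2/4)^{n_2/2}\le e^{-N^2-5}.
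\]
There are at most $2^{N^2}$ candidates. So with probability at least $0.99$ the output is within $\varepsilon/2$ of $K^*$, and hence within $\varepsilon$ of $K$. The total probability of failure is at most $0.03$.

Since $1/\tau$ is polynomial in $N/\varepsilon$, Step~1 uses $(N/\varepsilon)^{O(g)}$ samples. Computing $\hat G$, its cycle basis and the signs of the short cycles takes time polynomial in this number. Each candidate then costs one linear system over $GF(2)$, two tests of positive semidefiniteness and $n_2$ determinants, which is polynomial in $N/\varepsilon$. The total time is thus $(N/\varepsilon)^{O(g)}\,2^{\nu_g(\hat G)}$. Now (i) follows from the second bound of Proposition~\ref{prop:def}, (ii) follows from (i), and (iii) follows from the first bound with $s=1$.
\end{proof}

\subsection{Well-conditioned kernels}

When the spectrum of $K$ stays away from $0$ and $1$, no search is needed, because every guess is good.

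\begin{theorem}\label{thm:gap}
Suppose that $\zeta I\preceq K\preceq(1-\zeta)I$ with $\zeta\in(0,1/2]$. Let $g$ be the least even integer that is at least $(2/\zeta)\log(16N/(\zeta\varepsilon))$. Compute $\cL$ as in Theorem~\ref{thm:list}(a), with $r=N$ and
\[
N\eta=\min\{\zeta/8,\ (\varepsilon/(12N))^2\}.
\]
With probability at least $0.99$, every $M\in\cL$ is a kernel with $\TV(M,K)\le\varepsilon$. Hence $K$ is properly learnable in time $(N/(\zeta\varepsilon))^{O(g)}$, which is quasi-polynomial for fixed $\zeta$.
\end{theorem}

\begin{proof}
Assume $\mathcal E$. Let $K^\circ$ be $K$ with the off-diagonal entries outside $\hat G$ set to zero. Let $K'$ have the diagonal and the magnitudes of $K^\circ$, and the signs of $M$. The proof of Theorem~\ref{thm:list} shows that $\|K-K^\circ\|\le N\eta$ and $\|M-K'\|\le N\eta$. In particular $\|2K^\circ-I\|\le1-\zeta$.

The matrices $2K^\circ-I$ and $2K'-I$ satisfy the hypotheses of Lemma~\ref{lem:trace}. Since $g$ is even,
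\[
\|2K'-I\|^g\le\tr(2K'-I)^g=\tr(2K^\circ-I)^g\le Ne^{-\zeta g}\le e^{-\zeta g/2}.
\]
So both matrices have norm at most $a=e^{-\zeta/2}\le1-\zeta/4$. The spectrum of $K'$ then lies in $[\zeta/8,1-\zeta/8]$, so $M$ is a kernel. Lemma~\ref{lem:trace} gives $\TV(K^\circ,K')\le8Ne^{-\zeta g/2}/\zeta\le\varepsilon/2$. Lemma~\ref{lem:cont} bounds each of $\TV(K,K^\circ)$ and $\TV(K',M)$ by $\varepsilon/4$.
\end{proof}

\section{Computational lower bound}

For general kernels, the search in Algorithm~1 cannot be avoided. The \emph{randomized Exponential Time Hypothesis} (rETH) states that there is $c>0$ such that no bounded-error randomized algorithm solves 3-SAT on $M$ variables in time $O(2^{cM})$. We use \textsc{Not-All-Equal 3-SAT}, where a clause is satisfied when its three literals do not all take the same value. By the sparsification lemma \cite{IPZ01} and the standard linear-size reduction from 3-SAT, rETH rules out time $2^{o(M)}$ for this problem on instances with $M$ variables and at most $M$ clauses.

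\begin{theorem}\label{thm:eth}
Assume rETH. Let $g=g(N)$ be a nondecreasing integer function, computable in polynomial time, with $1\le g\le\sqrt N$. No algorithm that uses at most $N^g$ samples and runs in time $2^{o(N/g)}$ outputs, for every kernel $K$ and with probability at least $0.9$, a kernel $\hat K$ with $\TV(\hat K,K)\le N^{-40}$. In particular, no algorithm does so in time $2^{o(\sqrt{N\log N})}$, however many samples are available.
\end{theorem}

\begin{proof}
Take an instance with $M$ variables and $m\le M$ clauses, where $M$ is large. Let $N$ be the least integer with $N\ge M(g(N)+1)+2$. Since $g$ is nondecreasing, equality holds. Thus $N/g=O(M)$ and $N=O(M^2)$.

\emph{The kernels.} Let $B$ be the $m\times M$ matrix in which the row of a clause is the sum of the signed unit vectors of its three literals. For $s\in\{\pm1\}^M$, let $u(s)$ be the number of violated clauses. A satisfied clause contributes $1$ to $\|Bs\|_2^2$ and a violated one contributes $9$, so $\|Bs\|_2^2=m+8u(s)$. Put $\Sigma=I+B^\top B$.

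The ground set consists of a hub $h$, an anchor $a$, and the points $(v,j)$ with $v\in[M]$ and $0\le j\le g$. On the coordinates other than $h$, define a symmetric matrix $Q$ by
\[
x^\top Qx=\Big(x_a+\sum_vx_{v,0}\Big)^2+x_{\cdot,0}^\top\Sigma^{-1}x_{\cdot,0}+\sum_v\sum_{j=1}^g(x_{v,j}-x_{v,j-1})^2 .
\]
Its entries have magnitude at most $3$. It is the inverse covariance matrix of a Gaussian vector $X$ in which $X_{\cdot,0}$ has covariance $\Sigma$, while $X_a+\sum_vX_{v,0}$ and the increments $X_{v,j}-X_{v,j-1}$ are independent standard Gaussians. So the block of $Q^{-1}$ indexed by the points $(v,g)$ equals $\Sigma+gI$. Every coordinate of $X$ has variance at most $11N$, so $|Q^{-1}|_\infty\le11N$.

Let $b_s$ have entry $s_v$ at $(v,g)$ and zeros elsewhere. Put $q=(g+1)M+m$ and $\theta=N^{-4}$, and define
\[
K_s=\theta\begin{pmatrix}q&b_s^\top\\ b_s&Q\end{pmatrix},
\]
where the first index is $h$. Then $|K_s|_\infty\le2N^{-3}$, so $K_s\preceq I$. Moreover
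\begin{equation}\label{eq:viol}
q-b_s^\top Q^{-1}b_s=q-s^\top(\Sigma+gI)s=-8u(s).
\end{equation}
Hence $K_s$ is a kernel if and only if $s$ is a satisfying assignment.

\emph{Sampling without knowing $s$.} Suppose that $s$ is satisfying. A cycle through $h$ in the graph of $K_s$ contains two of the paths $(v,0),\dots,(v,g)$, so it has at least $2g+3$ vertices. The principal minors of order at most $2g+2$ therefore do not depend on $s$. Let $P=p_{K_s}$, and let $R=p_{K_{\mathbf 1}}$ be the signed measure of the all-ones assignment. By the first expression in \eqref{eq:pmf},
\[
\|P-R\|_1\le\sum_{k\ge2g+3}\binom Nk2^k\cdot2\,k!\,(2N^{-3})^k\le4N^{-2g-3}.
\]

Identify sets with bit strings. For a prefix $w$, the marginal mass $R(w)$ is a determinant that we can compute. Generate a string bit by bit, extending $w$ by $c\in\{0,1\}$ with probability proportional to $\max\{R(wc),0\}$, or arbitrarily if both weights vanish. For each $w$, the total variation distance between this rule and $P(\cdot\mid w)$, multiplied by $P(w)$, is at most $\sum_c|P(wc)-R(wc)|$. Summing over all prefixes shows that the generated string is within $N\|P-R\|_1$ of $P$. So we can generate $N^g$ samples, each in polynomial time, whose joint law is within $o(1)$ of that of true samples from $\DPP(K_s)$.

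\emph{Decoding.} Let $\hat K$ be a kernel with $\TV(\hat K,K_s)\le\varepsilon=N^{-40}$. Its principal minors are within $\varepsilon$ of those of $K_s$. By \eqref{eq:small}, the magnitudes of its entries are within $2\sqrt\varepsilon$ of those of $K_s$, and its triangle products are within $8\varepsilon$.

The edges from $a$ to the points $(v,0)$, together with the edges of the paths, form a tree that spans all points except $h$. The entries of $K_s$ on this tree have magnitude $\theta$ and do not depend on $s$. Switch $\hat K$ so that it has the same signs on the tree, and let $\hat s_v$ be the sign of its entry between $h$ and $(v,g)$.

All entries of $\hat K$ are now within $2\sqrt\varepsilon$ of those of $K_{\hat s}$, except possibly those between two points $i=(v,0)$ and $i'=(v',0)$. For these, the triangle $a,i,i'$ gives
\[
\big|\hat K_{ai}\hat K_{ai'}\hat K_{ii'}-\theta^2(K_s)_{ii'}\big|\le8\varepsilon,
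\qquad\text{while}\qquad
\big|\hat K_{ai}\hat K_{ai'}-\theta^2\big|\le4\sqrt\varepsilon .
\]
Since $(K_s)_{ii'}=(K_{\hat s})_{ii'}$, we conclude that $|\hat K-K_{\hat s}|_\infty\le12\sqrt\varepsilon/\theta^2$.

Suppose that $u(\hat s)\ge1$, and let $x=(1,-Q^{-1}b_{\hat s})$. Then $\|x\|_1\le12N^3$, and $x^\top K_{\hat s}x\le-8\theta$ by \eqref{eq:viol}. Hence
\[
x^\top\hat Kx\le-8N^{-4}+(12N^3)^2\cdot12N^{-12}<0,
\]
which contradicts $\hat K\succeq0$. So $\hat s$ is a satisfying assignment.

\emph{Conclusion.} Run the learner on the generated samples, stopping it at its time bound. Decode $\hat s$ and accept if it is satisfying. We never accept an unsatisfiable instance, and we accept a satisfiable one with probability at least $0.9-o(1)$. The running time is $2^{o(N/g)}\mathrm{poly}(N)=2^{o(M)}$, contradicting rETH.

For the last claim, take $g=\lceil\sqrt{N/\log_2N}\rceil$ for large $N$. An algorithm that runs in time $2^{o(\sqrt{N\log N})}$ reads fewer than $N^g$ samples, and its running time is $2^{o(N/g)}$.
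\end{proof}

\section{Conclusion and open questions}

Samples reveal the short cycles of a kernel, and few independent long cycles remain. Guessing their signs learns every real symmetric kernel in time $(N/\varepsilon)^{O(\sqrt N)}$. Under rETH the resulting tradeoff between samples and time is optimal up to a factor $\log N$ in the exponent, and the best running time is optimal up to a factor $\sqrt{\log N}$ in the exponent.

Besides closing these gaps, two questions remain. First, our lower bound uses inverse polynomial accuracy. At constant accuracy a learner has more room to repair a wrong guess, and the true exponent may be smaller than $1/2$. Second, we do not treat complex Hermitian kernels. They describe free fermions with a fixed number of particles, and their learnability was asked by Aaronson and Grewal \cite{AG23}; see also \cite{Nie23}. Proposition~\ref{prop:def} still applies to their graphs, but Lemma~\ref{lem:sign} does not extend, since principal minors leave the phases of short cycles ambiguous under complex conjugation.

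\end{document}
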